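\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\depth}{\mathrm{depth}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Pm}{\mathsf{P}\mid\mathsf{prec},c\mid C_{\max}}
\newcommand{\Pinf}{\mathsf{P}\infty\mid\mathsf{prec},c\mid C_{\max}}

\title{Scheduling with Communication Delays\\ via Sampled Successors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the problem $\Pm$, jobs with precedence constraints are to be scheduled on $m$ identical
machines with minimum makespan, and passing a result between two machines takes $c$ time units.
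Davies, Kulkarni, Rothvoss, Tarnawski and Zhang obtained an $O(\log c\cdot\log m)$-approximation
from a Sherali-Adams relaxation and a randomized clustering of a semimetric space.

We give a short and elementary proof of their theorem, for arbitrary processing times and with no
linear program. Two greedy passes divide the jobs into levels. We then draw random sets of jobs and
group dependent jobs that have the same sampled successors in their level. Combined with the
Lov\'asz Local Lemma, the construction also gives an $O(\log^2 c)$-approximation for any number of
machines.
\end{abstract}

\section{Introduction}

An instance of \emph{scheduling with communication delays} consists of $m$ identical machines, a
set $J$ of $n$ jobs with positive integer lengths $p_j$, a strict partial order $\prec$ on $J$, and
a positive integer $c$. A schedule gives each job $j$ a machine and a start time $S_j\ge 0$. The
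job occupies its machine during $[S_j,S_j+p_j)$, and jobs on one machine may not overlap. If
$j\prec k$, we require $S_k\ge S_j+p_j$ when the two jobs share a machine, and $S_k\ge S_j+p_j+c$
when they do not. The objective is the \emph{makespan} $\max_j (S_j+p_j)$. The problem is written
$\Pm$, or $\Pinf$ if the supply of machines is unlimited.

Without delays, Graham's list scheduling is a $2$-approximation~\cite{Gra66}. The model with delays
goes back to Rayward-Smith~\cite{RS87} and to Papadimitriou and Yannakakis~\cite{PY90}, and its
approximability is among the ten open problems of Schuurman and Woeginger~\cite{SW99}. The known
ratios were linear in $c$ until 2020, when Davies, Kulkarni, Rothvoss, Tarnawski and
Zhang~\cite{DKRTZ20} and, concurrently, Maiti, Rajaraman, Stalfa, Svitkina and
Vijayaraghavan~\cite{MRSSV20} found polylogarithmic ones.

\subsection{Our Contributions}

We give a new proof of the main theorem of~\cite{DKRTZ20}. Logarithms are to base $2$, and inside
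$O(\cdot)$ we read $\log x$ as $\log(2x)$.

\begin{theorem}[Davies et al.~\cite{DKRTZ20}]\label{thm:main}
For arbitrary positive integers $c$ and $p_j$, the problem $\Pm$ has a randomized
$O(\log c\cdot\log m)$-approximation algorithm whose expected running time is polynomial.
\end{theorem}

The original proof extracts a semimetric from five rounds of the Sherali-Adams hierarchy and
partitions it repeatedly with the algorithm of Calinescu, Karloff and Rabani~\cite{CKR04}. This
handles unit jobs. General jobs are rounded, cut into unit pieces, and reassembled afterwards.
Davies et al.\ remark that a compact LP could replace the hierarchy, which would leave the other
steps in place. Our proof needs none of these steps. It relies on no outside result, and its only
probabilistic tool is Markov's inequality.

The random choices in our algorithm have only local effects, so the Lov\'asz Local Lemma applies
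and removes the dependence on $m$. To our knowledge the resulting bound is new.

\begin{theorem}\label{thm:local}
The problems $\Pm$ and $\Pinf$ have randomized $O(\log^2 c)$-approximation algorithms whose
expected running time is polynomial.
\end{theorem}

\subsection{Our Techniques}

We partition the jobs into \emph{blocks}, each to be run on one machine, and give the blocks to
list scheduling. This works well if the blocks are small and no path of dependencies visits many of
them. Consider unit jobs, and suppose that the optimum makespan $\OPT$ exceeds $c$.

A greedy pass divides the jobs into $O(\OPT/c)$ layers so that every job has fewer than $c$
predecessors in its own layer. The problem is symmetric under reversal of time, so a backward pass
does the same for successors. The difference of the two layer numbers, which we call the
\emph{level}, has both properties.

Now let $D_j$ consist of $j$ and its successors in the same level. Along a chain within the level
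these sets shrink. Split the level into $O(\log c)$ \emph{scales} according to the size of $D_j$,
and for each scale sample jobs at a rate at which a typical $D_j$ contains $\Theta(\log m)$ of
them. Sort the jobs of the scale by the \emph{number} of samples in $D_j$. If $j\prec k$ have the
same number, then they have the same samples, because $D_k\subseteq D_j$. A connected group of jobs
with the same positive number therefore lies below one common sample, and so has at most $c$ jobs.
These groups are the blocks. A path of blocks meets $O(\log m)$ numbers in each of $O(\log c)$
scales in each of $O(\OPT/c)$ levels. The jobs with no samples or too many form an expected $1/m$
fraction of the total load, so we can afford to run them sequentially.

\subsection{History of the Problem}

\paragraph{Approximation algorithms.}
The only earlier proof of Theorem~\ref{thm:main} that we know is that of~\cite{DKRTZ20}. From that
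paper we keep three ideas: merging jobs into blocks before list scheduling, running a leftover
$1/m$ fraction of the jobs sequentially, and using connected components when $\OPT\le c$. Later
work treats related machines~\cite{DKRTZ21} and delays that are sums of job and machine
terms~\cite{RSY23}, with larger polylogarithmic ratios.

\paragraph{Duplication model.}
If jobs may be executed more than once, combinatorial algorithms have long been known.
Papadimitriou and Yannakakis~\cite{PY90} compute lower bounds on start times in topological order.
Lepere and Rapine~\cite{LR02} repeatedly peel off the jobs with few remaining predecessors; see
also~\cite{LPSVW22}. Our Lemma~\ref{lem:forward} is a variant of these two procedures. Maiti et
al.~\cite{MRSSV20} remove duplication from a schedule at the cost of a factor $O(\log^2 n\log m)$.
Our scales resemble the grouping of jobs by their number of copies in that conversion.

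\paragraph{Random pivots.}
Partitioning a digraph by reachability to and from random pivots is a technique from parallel
algorithms, used by Fineman~\cite{Fin18} and, with many pivots at geometrically increasing rates,
by Jambulapati, Liu and Sidford~\cite{JLS19}. Our sampling step adapts this idea. Using the Local
Lemma to remove the instance size from a scheduling bound goes back to Leighton, Maggs and
Rao~\cite{LMR94}.

\section{Preliminaries}

We write $p(U):=\sum_{j\in U}p_j$, and $\OPT$ for the optimum makespan. Clearly $p(J)/m\le\OPT$,
and $p_j\le\OPT$ for every job $j$.

\paragraph{Reversal.}
Take a feasible schedule of makespan $T$, keep its machine assignment, and start each job $j$ at
time $T-S_j-p_j$. The result is feasible for the reversed order $\succ$. Reversing the order
therefore does not change $\OPT$.

\paragraph{Blocks.}
Let $\cB$ be a partition of $J$ into sets called \emph{blocks}. For distinct blocks we draw an arc
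$B\to B'$ if $j\prec k$ for some $j\in B$ and $k\in B'$. We call $\cB$ \emph{acyclic} if this
digraph is acyclic, and in that case we define
\[
 \depth(\cB):=\max\Big\{\sum_{i=1}^q p(B_i)+c\,(q-1)\;:\; q\ge1,\ B_1\to\dots\to B_q\Big\}.
\]

\section{A Partition of Small Depth}\label{sec:partition}

The goal of this section is the following statement.

\begin{theorem}\label{thm:partition}
Given an integer $\lambda\ge1$, a randomized polynomial-time algorithm finds an acyclic partition
$\cB$ and a set $F\subseteq J$ such that
\begin{enumerate}
\item[(a)] $\Pr[j\in F]\le 2^{1-\lambda}$ for every job $j$;
\item[(b)] for every outcome of the random choices,
$\depth(\cB)\le p(F)+48\lambda\log(2c)\cdot\max\{\OPT,c\}$.
\end{enumerate}
\end{theorem}

\subsection{The Levels}

\begin{lemma}\label{lem:forward}
In polynomial time one can compute integers $a_k\in[0,\OPT/c]$ such that for every job $k$
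\begin{enumerate}
\item[(i)] $a_k\ge a_j+\lfloor p_j/c\rfloor$ for all $j\prec k$;
\item[(ii)] $p(\{j\prec k: a_j=a_k\})<c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Visit the jobs in topological order, and let $a_k$ be the least nonnegative integer that satisfies
(i) and (ii). To compute it, take the least nonnegative integer satisfying (i), and add $1$ if (ii)
fails. After the increase, the set in (ii) is empty.

Fix an optimal schedule. We show by induction that $a_k\le t:=\lfloor S_k/c\rfloor$, by checking
that $t$ is an admissible value for $a_k$. For $j\prec k$ we have
$a_j+\lfloor p_j/c\rfloor\le\lfloor (S_j+p_j)/c\rfloor\le t$, which gives (i). If $j\prec k$ and
$a_j=t$, then $S_j\ge ct$, so $j$ runs within $[ct,S_k)$. This interval is shorter than $c$, so $j$
runs on the same machine as $k$. All such jobs together thus have length less than $c$, which
gives (ii).
\end{proof}

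Let $b_j\in[0,\OPT/c]$ be the integers that Lemma~\ref{lem:forward} gives for the reversed order.
Define the \emph{level} of a job as $\ell_j:=a_j-b_j$, and put
\[
 A_k:=\{j\preceq k:\ell_j=\ell_k\},\qquad D_j:=\{k\succeq j:\ell_k=\ell_j\}.
\]
Thus $j\in A_k$ if and only if $k\in D_j$.

\begin{lemma}\label{lem:levels}
The levels are integers in $[-\OPT/c,\OPT/c]$ with the following properties.
\begin{enumerate}
\item[(i)] If $j\prec k$, then $\ell_k\ge\ell_j+\lfloor p_j/c\rfloor$.
\item[(ii)] For every job $j$ we have $p(A_j\setminus\{j\})<c$ and $p(D_j\setminus\{j\})<c$. In
particular, $A_j$ and $D_j$ each have between $1$ and $c$ elements.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j\prec k$ write $\ell_k-\ell_j=(a_k-a_j)+(b_j-b_k)$. The first term is at least
$\lfloor p_j/c\rfloor$ and the second is nonnegative, which proves (i). If $\ell_j=\ell_k$, both
terms vanish. So (ii) follows from Lemma~\ref{lem:forward}(ii), applied to $a$ and to $b$.
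\end{proof}

\subsection{The Blocks}

The algorithm for Theorem~\ref{thm:partition} is as follows.

\begin{center}
\fbox{\begin{minipage}{14.5cm}
\textsc{Grouping by Sampled Successors}\vspace{1mm}\hrule
\begin{enumerate}
\item[(1)] Compute the levels. Give each job $j$ the \emph{scale} $s_j:=\lfloor\log|D_j|\rfloor$.
\item[(2)] For $s=0,\dots,\lfloor\log c\rfloor$, form a set $R_s$ by including each job
independently with probability $\min\{1,\lambda/2^s\}$.
\item[(3)] Let $X_j:=D_j\cap R_{s_j}$ and $r_j:=\min\{|X_j|,4\lambda\}$. Let
$F:=\{j: r_j=0\text{ or }r_j=4\lambda\}$.
\item[(4)] Give each job $j$ the \emph{label} $(\ell_j,-s_j,-r_j)$. Join $j$ and $k$ by an
undirected edge if $j\prec k$ and their labels are equal. Let $\cB$ be the set of connected
components.
\end{enumerate}
\end{minipage}}
\end{center}

All jobs of a block have the same label. So a block $B$ has a label and a level $\ell(B)$, and it
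is either contained in $F$ or disjoint from $F$. The analysis rests on one observation, which
follows from transitivity:
\begin{equation}\label{eq:nested}
 \text{if } j\prec k \text{ and } \ell_j=\ell_k, \text{ then } D_k\subseteq D_j.
\end{equation}

\begin{lemma}\label{lem:acyclic}
Along every arc $B\to B'$ the label strictly increases in lexicographic order. In particular,
$\cB$ is acyclic.
\end{lemma}

\begin{proof}
Take $j\in B$ and $k\in B'$ with $j\prec k$. By Lemma~\ref{lem:levels}(i), $\ell_j\le\ell_k$. If
the levels are equal, then $s_k\le s_j$ by~\eqref{eq:nested}. If the scales are equal too, then
$X_k\subseteq X_j$ and so $r_k\le r_j$. The labels cannot be equal, since $j$ and $k$ lie in
different blocks.
\end{proof}

\begin{lemma}\label{lem:small}
A block $B$ that is disjoint from $F$ is a single job or has $p(B)<2c$.
\end{lemma}

\begin{proof}
If $j\prec k$ lie in $B$, then $X_k\subseteq X_j$ by~\eqref{eq:nested}, and $|X_k|=r_k=r_j=|X_j|$.
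Hence $X_k=X_j$. Since $B$ is connected, all its jobs have the same set $X_j$, and this set is
nonempty. Pick a job $u$ in it. Then $B\subseteq A_u$, so $p(B)<c+p_u$ by
Lemma~\ref{lem:levels}(ii). If $B$ has two or more jobs, it contains some $j\ne u$. Then
$u\in D_j\setminus\{j\}$, so $p_u<c$ by the same lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:partition}]
(a) Fix $j$, and write $s:=s_j$ and $\rho:=\min\{1,\lambda/2^s\}$. Recall that
$2^s\le|D_j|<2^{s+1}$. The set $X_j$ is empty with probability $(1-\rho)^{|D_j|}$. This is $0$ if
$\rho=1$, and at most $e^{-\lambda}\le2^{-\lambda}$ otherwise. Next,
$\E[2^{|X_j|}]=(1+\rho)^{|D_j|}\le e^{2\lambda}\le 8^\lambda$. By Markov's inequality,
$\Pr[|X_j|\ge4\lambda]\le 8^\lambda/16^\lambda=2^{-\lambda}$.

(b) Put $T:=\max\{\OPT,c\}$ and consider a path $B_1\to\dots\to B_q$. By Lemma~\ref{lem:acyclic}
its labels are distinct. There are at most $3T/c$ levels, $\log(2c)$ scales and $5\lambda$ values
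of $r_j$. Therefore
\[
 cq\le 15\lambda\log(2c)\cdot T.
\]
The blocks of the path that are contained in $F$ have total length at most $p(F)$. For any other
block $B_i$ we claim that
\[
 p(B_i)\le 2c+
 \begin{cases}
  c\,\big(\ell(B_{i+1})-\ell(B_i)\big)&\text{if } i<q,\\
  T&\text{if } i=q.
 \end{cases}
\]
Levels do not decrease along the path, so by Lemma~\ref{lem:small} we only need to consider
$B_i=\{j\}$. If $i<q$, then $j$ has a successor in $B_{i+1}$, and the claim follows from
$p_j<c+c\lfloor p_j/c\rfloor$ and Lemma~\ref{lem:levels}(i). If $i=q$, it follows from $p_j\le T$.
The level differences along the path are nonnegative and sum to at most $2T/c$. Altogether,
\[
 \sum_{i=1}^q p(B_i)+c\,(q-1)\;\le\; p(F)+3cq+3T\;\le\; p(F)+48\lambda\log(2c)\cdot T.\qedhere
\]
\end{proof}

\section{The Complete Algorithm}\label{sec:complete}

It remains to place the blocks on $m$ machines. We use Graham's argument~\cite{Gra66}, in the form
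with delays that also appears in~\cite{DKRTZ20}.

\begin{lemma}\label{lem:list}
Given an acyclic partition $\cB$, one can find in polynomial time a feasible schedule of makespan
at most $p(J)/m+\depth(\cB)$.
\end{lemma}

\begin{proof}
A block becomes \emph{ready} $c$ time units after the last of its in-neighbors finishes, or at time
$0$ if it has none. Whenever a machine is idle and an unstarted block is ready, start that block on
that machine and run its jobs consecutively in topological order. This schedule is feasible. It
can be computed in polynomial time, since decisions are needed only when a block becomes ready or
finishes.

Start from a block that finishes last, and repeatedly move to an in-neighbor that finishes last,
until there is none. This traces a path $B_1\to\dots\to B_q$ backwards. The block $B_1$ is ready at
time $0$, and $B_{i+1}$ becomes ready exactly $c$ time units after $B_i$ finishes. So the makespan
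equals $\sum_i p(B_i)+c\,(q-1)$ plus the time during which some $B_i$ is ready but unstarted.
During that time all $m$ machines are busy, so it amounts to at most $p(J)/m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We compute two schedules and return the shorter one.

For the first, apply Lemma~\ref{lem:list} to the connected components of the comparability graph
of $\prec$. If $\OPT\le c$, an optimal schedule cannot put dependent jobs on different machines.
Each component then has length at most $\OPT$, and there are no arcs between components. So in this
case the makespan is at most $2\,\OPT$.

For the second, apply Theorem~\ref{thm:partition} with $\lambda:=\lceil\log(2m)\rceil$. By (a),
$\E[p(F)]\le p(J)/m$. Repeat until $p(F)\le 2p(J)/m$, which by Markov's inequality takes at most
two attempts in expectation. Then apply Lemma~\ref{lem:list}. If $\OPT>c$, then by (b) the makespan
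is at most
\[
 \frac{3\,p(J)}{m}+48\lambda\log(2c)\cdot\OPT\;\le\;51\,\lceil\log(2m)\rceil\log(2c)\cdot\OPT.
 \qedhere
\]
\end{proof}

\begin{remark}
This algorithm can be made deterministic. After some of the coins in step~(2) are fixed, each
$|X_j|$ is a known constant plus a binomial variable with at most $n$ trials. So the conditional
expectation of $p(F)$ can be computed exactly in polynomial time. Fixing the coins one at a time
without increasing it yields $p(F)\le p(J)/m$.
\end{remark}

\section{Removing the Dependence on the Number of Machines}

For Theorem~\ref{thm:local} we choose the samples so that $F$ is empty. We use the symmetric case
of the algorithmic Local Lemma.

\begin{theorem}[Moser and Tardos~\cite{MT10}]\label{thm:MT}
Consider $N$ events, each determined by a subset of a finite family of independent random
variables. Suppose that for some $d\ge1$, every event shares variables with at most $d$ other
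events and has probability at most $1/(e(d+1))$. Sample all variables, and while some event occurs,
resample the variables of one such event. Then after at most $N/d$ resamplings in expectation, no
event occurs.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
The problem $\Pinf$ is the case $m=n$, so consider $\Pm$. Run the algorithm of
Section~\ref{sec:partition} with $\lambda:=\lceil\log(12c^2)\rceil$. The event $j\in F$ is
determined by the coins that decide whether $k\in R_{s_j}$, for $k\in D_j$. If it shares a coin
with the event $j'\in F$, then $j'\in A_k$ for some $k\in D_j$. By Lemma~\ref{lem:levels}(ii) there
are at most $d:=c^2$ such jobs $j'$. By Theorem~\ref{thm:partition}(a), each event has probability
at most $1/(6c^2)\le 1/(e(d+1))$.

Theorem~\ref{thm:MT} therefore finds sets $R_s$ with $F=\emptyset$ in expected polynomial time. If
$\OPT>c$, Theorem~\ref{thm:partition}(b) and Lemma~\ref{lem:list} give makespan at most
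$(1+48\lambda\log(2c))\cdot\OPT=O(\log^2c)\cdot\OPT$. As before, we also compute the first schedule
of Section~\ref{sec:complete}, which covers the case $\OPT\le c$, and return the shorter one.
\end{proof}

\section*{Discussion and Open Problems}

Theorems~\ref{thm:main} and~\ref{thm:local} together give the ratio
$O(\log c\cdot\log\min\{c,m\})$. One logarithm counts the scales, and the other counts the samples
needed to hit the sets $D_j$. It would be interesting to know whether a single logarithm suffices.
We do not settle whether $\Pm$ has a constant-factor approximation. For delays that depend on the
pair of jobs, Guruswami, Ren and Tang~\cite{GRT26} have ruled this out unless
$\mathsf{P}=\mathsf{NP}$. Davies et al.~\cite{DKRTZ20} also treat the weighted sum of completion
times, and we leave open whether that result has an equally elementary proof.

\end{document}
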